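# Universal Noise Profiles and Transition Matrices for Invariant Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which additive noises recover, in the deterministic limit, the invariant density of every smooth dynamical system. For bell-shaped noise on the $d$-torus the answer is a necessary and sufficient condition, which compares the variance of the noise with a logarithmic time scale. When the condition holds, the stationary densities converge in $L^1$ for every nonsingular $C^{1+\alpha}$ map with an ergodic invariant density whose support absorbs almost every orbit. No hyperbolicity or mixing is assumed. When it fails, even weak convergence fails for some $C^\infty$ map of this class. In particular, the noise $\cos^N(\pi\xi)$ with a uniform floor of weight $\delta_N\to0$ is universal exactly when $\liminf\delta_N\log N>0$. This gives explicit finite stochastic matrices, built by a rule independent of the map, whose stationary vectors converge to the invariant density.

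## I. Introduction

Finite stochastic matrices have been used to approximate invariant measures since the proposal of Ulam [2]. Bollt, Góra, Ostruszka and Życzkowski [1] obtain such matrices from an additive noise. When the noise profile is separable, as is the cosine profile of [3], the perturbed Frobenius–Perron operator has finite rank, and the system is called *basis–Markov*. They prove that for a continuous map every weak limit point of the stationary measures is invariant. Since a chaotic map has many invariant measures, this leaves open whether the limit exists, whether it is the physical measure, and whether the densities converge.

First we recall the Frobenius–Perron (FP) operator. Let $X=\mathbb R^d/\mathbb Z^d$ carry Lebesgue measure $m$, and let $f:X\to X$ be nonsingular, so that preimages of null sets are null. The FP operator $P$ on $L^1(X)$ is given by
$$\int_B Pu\,dm=\int_{f^{-1}B}u\,dm .$$
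Now perturb the map to $x\mapsto f(x)+\xi$, where the $\xi$ are independent with density $\nu_N$. Densities then evolve by the compact operator $u\mapsto\nu_N*Pu$. By Schauder's theorem there is a stationary density,
$$h_N=\nu_N*Ph_N .\tag{1}$$
Our statements hold for every choice of $h_N$.

Convergence of $h_N$ has been established class by class. It is known for expanding and many piecewise expanding maps [4–7], hyperbolic attractors [8], interval maps whose derivative grows along the critical orbits [9,10], and non-uniformly expanding maps whose random orbits also expand [11]. Certain singular physical measures are treated in [12]. These results rest on the geometry of the class, as does Li's proof of Ulam's conjecture for piecewise expanding maps [13].

Results for general maps are of another kind. Catsigeras [14] proves a weak stability of physical measures over a finite time, with the noise level chosen after the map and the time. Bose and Murray [15] approximate invariant densities by convex optimization, which involves no Markov chain. The certified bounds of [16] concern noise of a fixed size.

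The main aim of this work is to determine which noise sequences give convergence for all smooth maps with an invariant density at once. We attach to the noise its variance $\sigma_N^2$ and a time $1/\kappa_N$, during which it typically stays exponentially small. For bell-shaped noise we prove that $L^1$ convergence holds for all such maps if and only if
$$\kappa_N=O(\sigma_N^2).$$

The simplest noise with this property has a small uniform component. That device is the damping of PageRank [17]. It was applied numerically to Ulam matrices in [18], and was used in [19] to repair corrupted Markov chains with a spectral gap. For one fixed map it is easy to see that some sufficiently slow damping works. What we add is a single rate valid for all the maps, convergence in $L^1$, and a proof that the rate cannot be improved. We know of no earlier criterion of this kind.

The paper is organized as follows. Section II introduces the maps and the two measures of noise strength. The general convergence theorem is proved in Section III. Section IV treats the cosine noise and the transition matrices. In Section V we prove that the condition is necessary and state the full criterion. Estimates for a return map are relegated to the appendix.

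## II. Regular Maps, and Two Measures of the Noise Strength

We write $|\xi|$ for the distance to $0$ in the maximum norm, $\|\cdot\|$ for the $L^1$ norm, and $J=|\det Df|$.

**Definition.** A nonsingular map $f$ is *regular* if it has an invariant density $\rho$ with the following properties.

1. Almost every orbit enters the set $\{\rho>0\}$.
2. There are $\alpha\in(0,1]$ and a measurable $\Lambda:X\to[4,\infty]$ with $\int\rho\log\Lambda\,dm<\infty$, such that on the ball $B(x,1/\Lambda(x))$ the map $f$ is $C^1$, is bi-Lipschitz with constant $\Lambda(x)$, and satisfies $|\log J(y)-\log J(z)|\le\Lambda(x)|y-z|^\alpha$.

For smooth maps the second property is automatic, whatever the critical set.

**Proposition.** *A nonsingular $C^{1+\alpha}$ map has property 2 with respect to each of its invariant densities.*

*Proof.* Nonsingularity gives $J>0$ almost everywhere. From $\rho(y)=\sum_{f(x)=y}\rho(x)/J(x)$ we get $\rho\circ f\ge\rho/J$. Hence, for $\rho m$-almost every point,
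$$\frac1n\sum_{j<n}\log J\circ f^j\ \ge\ \frac1n\bigl(\log\rho-\log\rho\circ f^n\bigr).$$
The right side tends to zero in probability. Since $\log J$ is bounded above, Birkhoff's theorem gives $\int\rho\log J\,dm\ge0$. Thus $\log J$ is integrable with respect to $\rho m$.

The least singular value of $Df(x)$ is at least $cJ(x)$. Put $\Lambda=CJ^{-1/\alpha}$ with $C$ large. On $B(x,1/\Lambda(x))$ the matrix $Df$ differs from $Df(x)$ by at most half that singular value, and $J\ge J(x)/2$. The required bounds follow. $\square$

**Remark 1.** Singularities are also allowed. Suppose $f$ is $C^2$ off a closed set $\Sigma$, with $Df$, $(Df)^{-1}$ and $D^2f$ bounded by a negative power of $\operatorname{dist}(x,\Sigma)$. Then $\Lambda$ may be taken to be another such power. The integrability condition holds if $m\{\operatorname{dist}(\cdot,\Sigma)<t\}=O(t^b)$ for some $b>0$ and $\rho\in L^p$ for some $p>1$. This covers the tent map and the map $4x(1-x)$ considered in [1].

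We need some standard consequences of property 1. The set $\{\rho>0\}$ is forward invariant modulo null sets, and the mass of $P^n|u|$ outside it tends to zero. Functions dominated by a multiple of $\rho$ have weakly precompact orbits. The mean ergodic theorem [20] therefore gives
$$\frac1n\sum_{j<n}P^ju\to\Pi u,\qquad L^1=\ker(I-P)\oplus\overline{(I-P)L^1},\tag{2}$$
where $\Pi$ is the projection onto the first summand. Invariant functions form a lattice and vanish outside $\{\rho>0\}$. If $\rho$ is ergodic, then $\Pi u=\rho\int u\,dm$.

**Definition.** For a noise $\xi$ with density $\nu_N$, let $\sigma_N^2=\mathbb E|\xi|^2$, and let $\kappa_N\in(0,1]$ be the unique solution of
$$\operatorname{Prob}\bigl(|\xi|>e^{-1/\kappa_N}\bigr)=\kappa_N .\tag{3}$$

The left side of (3) is continuous and nonincreasing in $\kappa_N$, so the solution exists. The deterministic limit is $\sigma_N\to0$, or equivalently $\kappa_N\to0$, and we assume it throughout. For Gaussian noise of width $\varepsilon$, the time $1/\kappa$ is asymptotic to $\log(1/\varepsilon)$.

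**Definition.** The sequence $\nu_N$ is *universal* if $\|h_N-\rho\|\to0$ for every regular map with ergodic $\rho$.

It is *bell-shaped* if each $\nu_N$ is even in every coordinate and nonincreasing in every $|\xi_i|$, and there is $L$, independent of $N$, such that $\nu_N(\xi)\ge\nu_N(\xi')$ whenever $L|\xi|\le|\xi'|$. On the circle this just means even and nonincreasing on $[0,1/2]$.

## III. Universal Noise: A General Case

Let $S$ be a Markov kernel which preserves $m$ and moves points by at most $r$. We say that $S$ has *range* $r$, and use the same letter for its action on densities. Since $0\le S\mathbf 1_E\le1$ and mass is conserved,
$$\|S\mathbf 1_E-\mathbf 1_E\|\le2\,m\{y\in E:\operatorname{dist}(y,E^c)\le r\}.\tag{4}$$
Applying this to cubes and using density, we see that $S_Nu\to u$ for all $u\in L^1$ when the ranges tend to zero.

The first lemma says that an invariant density survives for any multiple of the logarithmic time.

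**Lemma 1.** *Let $f$ be regular and let $S_N$ have range $r_N\to0$. If $Pu=u$, then for every $C_0$,*
$$\max_{k\le C_0\log(1/r_N)}\|(S_NP)^ku-u\|\to0 .$$

*Proof.* The functions $\min(u_\pm,M\rho)$ are invariant and converge to $u_\pm$ as $M\to\infty$. So we may assume $0\le u\le M\rho$. Fix $A\ge1$, drop the index $N$, and put
$$B=\frac{A+2}{\alpha},\qquad n=\Bigl\lfloor\frac{\log(1/r)}{A+B+2}\Bigr\rfloor,\qquad G=\Bigl\{x:\sum_{j<n}\log\Lambda(f^jx)\le An\Bigr\}.$$
Outside $G$ the average of $(\log\Lambda-A/2)_+$ over $n$ iterates exceeds $A/2$. By invariance and Markov's inequality,
$$\int_{G^c}u\,dm\le\frac{2\epsilon(A)}A,\qquad \epsilon(A):=\int u\,(\log\Lambda-A/2)_+\,dm.\tag{5}$$
Note that $\epsilon(A)\to0$ as $A\to\infty$.

Divide $X$ into cubes of side $s=1/\lceil e^{Bn}\rceil$. Let $Q$ be a cube containing a point $x\in G$, and write $\Lambda_j=\Lambda(f^jx)$. We have $\Lambda_0\cdots\Lambda_js<1$ for $j<n$, so by induction $f^jQ\subset B(f^jx,1/\Lambda_j)$.

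Consequently, for $j\le n$, the map $f^j$ is a diffeomorphism near $Q$ and is bi-Lipschitz on $Q$ with constant $e^{An}$. The logarithm of its Jacobian oscillates on $Q$ by at most
$$\sum_{i<j}\Lambda_i(\Lambda_0\cdots\Lambda_{i-1}s)^\alpha\le ne^{An-\alpha Bn}\le e^{-n}.$$
Thus $P^j\mathbf 1_Q$ equals a constant multiple of $\mathbf 1_E$, where $E=f^jQ$, up to a factor $1+O(e^{-n})$.

A point of $E$ within $r$ of $E^c$ is the image of a point within $re^{An}$ of $\partial Q$. Such points fill a fraction at most $2d\,re^{An}/s\le4d\,e^{-2n}$ of $Q$. By (4),
$$\|(S-I)P^j\mathbf 1_Q\|\le C_de^{-n}m(Q),\qquad j\le n.\tag{6}$$

Let $g$ equal the mean of $u$ on each cube meeting $G$, and zero on the other cubes. By (5), $\|g-u\|\le2\epsilon(A)/A+o(1)$. The identity
$$(SP)^k-P^k=\sum_{j=1}^k(SP)^{k-j}(S-I)P^j$$
and (6) give $\|(SP)^kg-P^kg\|\le C_dne^{-n}\|u\|$ for $k\le n$. Since $P^ku=u$,
$$\max_{k\le n}\|(SP)^ku-u\|\le\frac{4\epsilon(A)}A+o(1).$$

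For large $N$, any $k\le C_0\log(1/r)$ is a sum of at most $C'A$ integers not exceeding $n$, where $C'$ depends only on $C_0$ and $\alpha$. As $SP$ is a contraction, the errors add. The upper limit in the lemma is therefore at most $4C'\epsilon(A)$. Now let $A\to\infty$. $\square$

**Lemma 2.** *In the setting of Lemma 1, let $\theta_N\to0$ with $\liminf\theta_N\log(1/r_N)>0$, and set*
$$\mathcal A_N=\theta_N\sum_{n\ge0}(1-\theta_N)^n(S_NP)^n .$$
*Then $\mathcal A_Nu\to\Pi u$, uniformly on compact subsets of $L^1$.*

*Proof.* The $\mathcal A_N$ are contractions, so by (2) it is enough to treat two kinds of $u$.

If $Pu=u$, the terms with $n>C/\theta_N$ have total weight at most $e^{-C}$, and Lemma 1 applies to the others.

If $u=w-Pw$, write $u=(I-S_NP)w+(S_N-I)Pw$. We have $\mathcal A_N(I-S_NP)=\theta_N(I-\mathcal A_NS_NP)$, whence
$$\|\mathcal A_Nu\|\le2\theta_N\|w\|+\|(S_N-I)Pw\|\to0 .\qquad\square$$

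**Theorem 1.** *Suppose that $\nu_N\ge c\,\kappa_N$ on a fixed set $D$ of positive measure, for some $c>0$ and all large $N$. Then $\nu_N$ is universal.*

*Proof.* Shrink $D$ so that it stays away from $0$. Splitting the noise at radius $r_N=e^{-1/\kappa_N}$ gives
$$\nu_N=(1-\kappa_N)s_N+\kappa_Nk_N,$$
where $s_N$ and $k_N$ are probability densities. Convolution with $s_N$ is a kernel $S_N$ of range $r_N$. With $\theta_N=\kappa_N$, equation (1) becomes
$$h_N=\mathcal A_N(k_N*Ph_N).$$

For large $N$ we have $k_N\ge c$ on $D$. Hence $k_N=\gamma g+(1-\gamma)k_N'$, where $g=\mathbf 1_D/m(D)$, $\gamma=c\,m(D)/2$, and $k_N'$ is a probability density. Using $P\rho=\rho$ we obtain
$$\begin{aligned}h_N-\rho={}&\gamma\,[\mathcal A_N(g*Ph_N)-\rho]+(1-\gamma)\,[\mathcal A_N(k_N'*\rho)-\rho]\\&+(1-\gamma)\,\mathcal A_N\bigl(k_N'*P(h_N-\rho)\bigr).\end{aligned}$$

The density $g*Ph_N$ lies in the closed convex hull of the translates of $g$, and $k_N'*\rho$ lies in that of the translates of $\rho$. Both hulls are compact in $L^1$. By Lemma 2 and ergodicity, both brackets tend to zero. Therefore
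$$\|h_N-\rho\|\le o(1)+(1-\gamma)\|h_N-\rho\|,$$
which proves the theorem. $\square$

## IV. A Special Case: Cosine Noise with a Floor

For even $N$, let $\mathcal C_N(\xi)$ be the probability density proportional to $\prod_i\cos^N(\pi\xi_i)$. Its second moment is $O(1/N)$ and its maximum is $O(N^{d/2})$. Consider
$$\nu_N=(1-\delta_N)\,\mathcal C_N+\delta_N,\qquad\delta_N\to0 .\tag{7}$$
This profile is a trigonometric polynomial of the same degree as $\mathcal C_N$, so it is still separable. It is bell-shaped with $L=d$, because $\cos(dt)\le\cos^dt$ for $0\le dt\le\pi/2$.

By Chebyshev's inequality, $\operatorname{Prob}(|\xi|>N^{-1/4})\le\delta_N+O(N^{-1/2})$. The bound on the maximum gives $\operatorname{Prob}(|\xi|>1/N)\to1$. Hence, for large $N$,
$$\frac1{\log N}\le\kappa_N\le\max\Bigl(2\delta_N,\frac4{\log N}\Bigr),\qquad \sigma_N^2\asymp\delta_N+\frac1N .\tag{8}$$
By Theorem 1, the noise (7) is universal when $\liminf\delta_N\log N>0$.

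We now pass to matrices, using either of two bases.

* *Cosine basis.* Here $K=(N+1)^d$ and $\phi_i=\mathcal C_N(\cdot-z_i)$, where the $z_i$ form the uniform grid of mesh $1/(N+1)$.
* *Ulam basis.* Here $K=N^d$ and $\phi_i=K\mathbf 1_{B_i}$, where the $B_i$ are the cubes of side $1/N$.

In both cases $\int\phi_i\,dm=1$ and $K^{-1}\sum_i\phi_i=1$. Therefore, for $0<\delta_N<1$,
$$T_{ij}=\frac{1-\delta_N}K\int\phi_i(f(x))\,\phi_j(x)\,dx+\frac{\delta_N}K\tag{9}$$
is a positive matrix whose columns sum to one. Let $p$ be its stationary vector, and put $\hat h_N=\sum_ip_i\phi_i$. Then
$$\hat h_N=(1-\delta_N)Q_NP\hat h_N+\delta_N,\qquad Q_Nu=\frac1K\sum_i\phi_i\int\phi_iu\,dm.\tag{10}$$

For the Ulam basis, $Q_N$ averages over the cubes. For the cosine basis, $Q_N$ is convolution with $\mathcal C_N*\mathcal C_N$, since the grid integrates exactly all trigonometric polynomials of degree at most $N$ in each variable. In that case $T$ represents exactly the FP operator of the system with additive noise $(1-\delta_N)\,\mathcal C_N*\mathcal C_N+\delta_N$.

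**Theorem 2.** *Let $\delta_N\to0$, and use either basis.*

*(a) If $f$ is regular and $\liminf\delta_N\log N>0$, then $\hat h_N\to\Pi1$ in $L^1$. Ergodicity is not required; when it holds, the limit is $\rho$.*

*(b) If $f$ is Lipschitz, $\delta_N\log N\to\infty$, and $n^{-1}\sum_{j<n}f^j_*m$ converges weakly to a measure $\mu$, possibly singular, then $\hat h_Nm\to\mu$ weakly.*

*Proof.* By (10),
$$\hat h_N=\delta_N\sum_{n\ge0}(1-\delta_N)^n(Q_NP)^n1 .$$

(a) There is a kernel $S_N$ of range $N^{-1/4}$ with $\|Q_N-S_N\|=O(N^{-1/2})$ in operator norm. For the Ulam basis take $S_N=Q_N$, and for the cosine basis truncate the noise. With $\theta_N=\delta_N$ it follows that
$$\|\hat h_N-\mathcal A_N1\|=O(N^{-1/2}/\delta_N)\to0,$$
and Lemma 2 applies.

(b) The kernel $Q_N$ moves each point by a mean distance $O(N^{-1/2})$. Let $\lambda\ge2$ be a Lipschitz constant of $f$. After $n$ steps the noisy and the true orbit are at mean distance $O(\lambda^nN^{-1/2})$. This tends to zero uniformly for $n\le C/\delta_N=o(\log N)$, and the remaining terms have weight at most $e^{-C}$. So for a Lipschitz function $\psi$,
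$$\int\psi\,\hat h_N\,dm-\delta_N\sum_n(1-\delta_N)^n\int\psi\circ f^n\,dm\to0 .$$
Cesàro convergence implies Abel convergence, so the subtracted term tends to $\int\psi\,d\mu$. $\square$

**Remark 2.** The single choice $\delta_N=(\log N)^{-1/2}$ satisfies both (a) and (b).

## V. Failure of Approximation, and the Criterion

**Theorem 3.** *Suppose that the one-dimensional marginals of each $\nu_N$ are even and nonincreasing on $[0,1/2]$, and that $\liminf\sigma_N^2/\kappa_N=0$. Then there are a regular $C^\infty$ map with ergodic $\rho$ and a subsequence $N_k$ such that every weak limit point of $h_{N_k}m$ is singular with respect to $m$.*

The map has a flat critical point, of the kind studied in [21], which sends orbits extremely close to the boundary of an invariant interval. The noise pushes them across this boundary at a rate proportional to $\kappa_N$. Outside lies a neutral fixed point, which holds them for a time proportional to $1/\sigma_N^2$.

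*Proof.* We first take $d=1$ and rescale the circle to $\mathbb R/6\mathbb Z$. The subsequence $N_k$, $k\ge1$, is chosen in Step 5. Put $\tau_k=1/\kappa_{N_k}$, which we assume is at least $10$. The rescaled noise $\xi\in[-3,3]$ of index $N_k$ satisfies
$$\operatorname{Prob}(|\xi|>e^{-\tau_k})\ge1/\tau_k,\qquad s_k^2:=\mathbb E\xi^2=36\sigma_{N_k}^2 .\tag{11}$$
Constants $c,C>0$ below depend neither on $k$ nor on the subsequence.

*Step 1: the map.* For $|x|\le7/3$ let $f(x)=1-v(|x|)$, where
$$v(t)=3t-1\quad(t\ge0.35),\qquad v(t)=e^{-\varphi(t)}\quad(0<t\le0.35),\qquad v(0)=0 .$$
To define $\varphi$, fix a smooth $\varphi_0$ with $-\varphi_0'\ge60$, equal to $-\log(3t-1)$ near $0.35$ and to $t^{-1/2}+\text{const}$ near $0$. Fix a smooth nonincreasing $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
$$\varphi(t)=\varphi_0(t)+\sum_{k\ge1}2\tau_k\,\chi(t/w_k),\qquad w_k=2^{-k}/\tau_k .$$

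The $j$-th derivative of the $k$-th term is at most $C_j2^{-k}t^{-j-1}$ in modulus. Hence $|\varphi^{(j)}|\le C_jt^{-j-1}$, while $-\varphi'\ge\max(60,ct^{-3/2})$. In particular $|\varphi''|\le C\varphi'^2$. It follows that $v$ is smooth and flat at $0$, that $\varphi$ is integrable, and that on $(0,0.35]$
$$v'\ge60v,\qquad |v''|\,v\le Cv'^2,\qquad v(t)\ge e^{-C/t}.\tag{12}$$
Moreover,
$$v(t)\le e^{-2\tau_k}\quad\text{for }t\le w_k .\tag{13}$$
The interval $I=[-1,1]$ is invariant.

On $I_0=[2.9,3.1]$ put $f(3+t)=3+t+\psi(t)$. Here $\psi$ is smooth and odd, is convex and positive on $(0,0.1]$, and has $\psi(0.1)=1.9$. With $a_k=2^{-k}/10$, we require
$$\psi(a_k)\le\frac{a_k}{4R_k},\qquad R_k=\Bigl\lceil\frac{a_k^2}{64s_k^2}\Bigr\rceil .\tag{14}$$
To obtain $\psi$ on $[0,0.1]$, sum smooth convex functions vanishing precisely on $t\le a_{k+1}$, $k\ge0$, with rapidly decreasing coefficients.

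Finally, join the pieces smoothly. On $[7/3,2.9]$ let $f$ take values in $[-1,1]$ and have one critical point. On $[3.1,11/3]$ let it increase from $5$ to $7$ with positive derivative. Modulo $6$, both intervals are mapped into $I$. The resulting map is $C^\infty$ and nonsingular.

*Step 2: almost every orbit enters $H=[-0.6,0.6]$.* Let $E\subset(1,5)$ be the set of points which never enter $I$. Outside $I_0$, the set $E$ lies in two linear branches of slope $\pm3$, each mapped onto $[1,5]$. Thus $|E\setminus I_0|\le\frac23|E|$.

Let $g:[1,5]\to I_0$ be the inverse branch. Apart from the point $3$, the set $E\cap I_0$ is the union of the sets $g^n(E\setminus I_0)$, $n\ge1$. For $y\ge11/3$, concavity gives a telescoping bound of the type used in [22]:
$$\sum_{n\ge1}(g^n)'(y)\le\sum_{n\ge1}\frac{g^ny-g^{n+1}y}{y-gy}=\frac{gy-3}{y-gy}<\frac15 .$$
The same holds for $y\le7/3$ by symmetry. Hence $|E|\le\frac65\cdot\frac23|E|$, and $|E|=0$.

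In $I\setminus H$ the quantity $1-|x|$ triples at each step until the orbit enters $H$. This proves the claim.

*Step 3: a killed return chain.* We study $Y_{n+1}=f(Y_n+\xi_n)$. Its stationary law $\pi_k=f_*(h_{N_k}m)$ has the same weak limit points as $h_{N_k}m$.

For the moment, condition each noise variable on $|\xi|\le\eta$, where $\eta\le10^{-3}$. Let $Y_0\in H$, $x=Y_0+\xi_0$ and $v=v(|x|)$. If $v\ge0.4$, then $Y_1=1-v$ lies in $H$. Otherwise put $\zeta_1=\xi_1$ and $\zeta_i=-\xi_i$ for $i\ge2$, and define
$$W_j=\sum_{i=1}^j3^{1-i}\zeta_i,\qquad W=\lim_jW_j,\qquad |W-W_j|\le1.5\,\eta\,3^{-j}.$$
As long as the orbit follows the linear branches,
$$Y_{j+1}=-1+3^j(v-W_j),\qquad j\ge1 .\tag{15}$$
If $v>W$, the orbit therefore returns to $H$, at a point which we call $F(x)$.

The *killed chain* on $H$ draws a fresh noise sequence at each step. It dies if $v\le|W|$, and otherwise moves to $F(x)$. The following lemma is proved in the appendix.

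**Lemma 3.** *(a) The map $f$ has an ergodic invariant density $\rho$, and almost every point of $H$ enters $\{\rho>0\}$.*

*(b) There is an absolute constant $\eta_0\in(0,10^{-3}]$ with the following property. Suppose $\eta\le\eta_0$ and the conditioned noise satisfies $\operatorname{Prob}(|\xi|>e^{-\tau_k})\ge1/(2\tau_k)$. Then, from any starting point, the killed chain dies within $n_k=\lceil C\tau_k\rceil$ steps with probability at least $c2^{-k}$.*

By part (a), Step 2 and the Proposition, $f$ is regular.

*Step 4: death leads to the neutral point.* Write $a=a_k$ and take $\eta=\eta_k=\min(\eta_0,a/12)$. Assume
$$s_k^2/\eta_k^2\le1/(2\tau_k).\tag{16}$$
By (11) and Chebyshev's inequality, Lemma 3(b) applies.

Sums of independent symmetric unimodal variables are symmetric and unimodal [23], so $W$ has an even unimodal density. Given $x$, half of the probability of death comes from the event $W>v$. Conditional on this event, $W-v$ has a nonincreasing density. Its law is thus a mixture of uniform laws on intervals $(0,b)$ with $b\le1.5\eta$.

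Each such uniform law gives mass at least $a/28$ to
$$\bigcup_{j\ge1}3^{-j}\,[2-a/8,\ 2+a/8].$$
To see this, take the largest of these intervals contained in $(0,b]$; its index $j$ satisfies $b<7\cdot3^{-j}$. If $W-v$ lies in the $j$-th interval, then (15) is valid up to that $j$. It places $Y_{j+1}$ within $a/8+1.5\eta\le a/4$ of $-3\equiv3$, with no visit to $H$ on the way. Hence the killed chain dies in this particular manner, within $n_k$ steps, with probability at least $ca2^{-k}$.

Next let the true chain start within $a/4$ of $3$. By (16), $s_k\le a/8$, so $R_k\le a^2/(32s_k^2)$. By Kolmogorov's inequality, the first $R_k$ partial sums of the noise stay in $[-a/4,a/4]$ with probability at least $1/2$. On this event, (14) and induction show that the chain stays within $a$ of $3$ for $R_k$ steps.

*Step 5: counting visits.* Realize the true chain by drawing a fresh noise sequence at each visit to $H$ and using it until the next visit. Resampling the entries with $|\xi|>\eta$ from the conditioned law gives the noise of the killed chain. The two constructions agree through each excursion until the true chain uses such a *large kick*.

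Group the visits to $H$ into consecutive blocks of $n_k$. Call a block successful if, before the next block starts, there is a large kick or a stay of $R_k$ steps within $a$ of $3$. By Step 4 and the strong Markov property, each block is successful with conditional probability at least $\gamma_k=ca_k2^{-k}$, given the past. By the strong law for bounded martingale differences, if there are infinitely many blocks, then successful ones have lower frequency at least $\gamma_k$.

The number of successful blocks completed by time $n$ is at most the number of large kicks plus $n/R_k$. Almost surely, the upper frequency of visits to $H$ is thus at most
$$\frac{n_k}{\gamma_k}\Bigl(\frac{s_k^2}{\eta_k^2}+\frac1{R_k}\Bigr).$$
Taking expectations in the stationary chain gives
$$\pi_k(H)\le C_k\,\sigma_{N_k}^2/\kappa_{N_k},\tag{17}$$
where $C_k$ depends only on $k$.

Since $\liminf\sigma_N^2/\kappa_N=0$, we can choose $N_k$ increasing so that $\tau_k\ge10$, (16) holds, and the right side of (17) is at most $1/k$. This choice does not refer to $f$, and it then determines $\varphi$ and $\psi$.

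A weak limit point of $\pi_k$ gives no mass to the interior of $H$. It is invariant because $f$ is continuous [1, Theorem 1]. So it is carried by the points which never enter the interior of $H$, and these form a null set by Step 2.

*Step 6: higher dimensions.* By (3), some coordinate satisfies $\operatorname{Prob}(|\xi_i|>e^{-1/\kappa_N})\ge\kappa_N/d$. The corresponding marginal has $\kappa\ge\kappa_N/d$ and variance at most $\sigma_N^2$. Pass to a subsequence on which $\sigma_N^2/\kappa_N\to0$ and $i$ is constant.

Use the circle map just constructed in coordinate $i$, and the doubling map in the others. The product is regular, and it is ergodic because the doubling map is mixing. The $i$-th marginal of a stationary measure is stationary for the circle map. A measure with a singular marginal is singular, so the proof is complete. $\square$

We can now state the main result.

**Theorem 4.** *For a bell-shaped sequence $\nu_N$ with $\sigma_N\to0$, the following are equivalent.*

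1. *$\kappa_N=O(\sigma_N^2)$.*
2. *$h_N\to\rho$ in $L^1$ for every regular map with ergodic $\rho$.*
3. *$h_Nm\to\rho m$ weakly for every regular $C^\infty$ map with ergodic $\rho$.*

*Proof.* Clearly 2 implies 3, and 3 implies 1 by Theorem 3. Suppose $\kappa_N\le C\sigma_N^2$. By (3), for every $b>0$,
$$\sigma_N^2\le e^{-2/\kappa_N}+b^2\kappa_N+\operatorname{Prob}(|\xi|>b).\tag{18}$$
With $b^2=1/(3C)$ we find $\operatorname{Prob}(|\xi|>b)\ge\kappa_N/(3C)$ for large $N$. Hence $\nu_N(\xi')\ge\kappa_N/(3C)$ at some point with $|\xi'|>b$. Since the noise is bell-shaped, the same bound holds on the ball $|\xi|\le b/L$. Theorem 1 now gives 2. $\square$

Combining this with (8), we obtain the sharp threshold.

**Corollary.** *The noise $(1-\delta_N)\,\mathcal C_N+\delta_N$, with $\delta_N\to0$, is universal if and only if $\liminf\delta_N\log N>0$.*

In particular, for the pure cosine noise of [1] the limit points are invariant, but they need not be the physical measure. By (18), no bell-shaped noise with shrinking support is universal either.

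## VI. Concluding Remarks

In this work we have characterized the bell-shaped additive noises which recover the invariant density of every regular system. The condition involves the noise alone. It says that kicks of macroscopic size must occur at a rate at least comparable to $\kappa_N$. The basis–Markov property is compatible with this condition, and the matrices (9) converge strongly in every dimension with no assumption of expansion.

Some limits of the results should be noted. We obtain no rate of convergence, and the threshold makes the matrix size exponential in $1/\delta_N$. The necessity theorem concerns additive noise, so we have not shown that the threshold is sharp for the Ulam basis, or for the singular measures of Theorem 2(b). The map of Theorem 3 depends on the noise, has a flat critical point, and has a density without full support. Smaller classes of maps admit much smaller noise, as the results recalled in the introduction show.

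## Appendix: The Killed Return Map

We prove Lemma 3 by the bounded variation method of Lasota and Yorke [24], in the form given by Rychlik [25] for countably many branches. The notation is that of Step 3 above. Regard $x$ as a point of $H^+=[-0.7,0.7]$, and fix the noise sequence.

**Branches.** Put $W_0=0$ and $q_j=0.4\cdot3^{-j}+W_j$. Since $q_{j-1}-q_j=3^{-j}(0.8-3\zeta_j)$, the $q_j$ decrease to $W$. On each side of $0$ the map $F$ has the following branches.

* Branch $0$ is $\{v\ge0.4\}$. There $F=1-v$, with image $[-0.1,0.6]$.
* Branch $j\ge1$ is $\{q_j\le v<q_{j-1}\}$. There $F=-1+3^j(v-W_j)$, with image $[-0.6,\,0.2-3\zeta_j)$ when the whole range of $v$ is attained.

We keep only the branches which meet the surviving set $\{v>|W|\}$, and restrict them to $\{v>|W|/2\}$. On such a branch with $j\ge1$ we have $3^j(v-W)\ge0.39$ and $v-W\le3v$, so $3^jv\ge0.13$. Together with (12), and with $v'=3$ on the linear part, this gives
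$$|F'|\ge3,\qquad |F''|/|F'|^2\le D\tag{19}$$
on every branch, with $D$ an absolute constant.

A branch shortened by the restriction contains the range $|W|/2<v\le|W|$. Its image has length at least $3^j|W|/2\ge0.06$. Thus all images have length between $0.06$ and $1$. By (19), $|F'|$ varies by a factor at most $e^D$ on each branch.

**Variation.** Let $\mathcal M$ be the operator which translates a density by $\xi_0$, deletes the part in $\{v\le|W|\}$, and pushes the rest forward by $F$. We take variations on $\mathbb R$. Neither translation nor restriction to an interval increases them.

For $u\ge0$, the contribution of a branch $\Delta$ to the variation of the image is at most
$$2\operatorname{var}_\Delta\frac u{|F'|}+2\inf_\Delta\frac u{|F'|}\le\frac23\operatorname{var}_\Delta u+\Bigl(2D+\frac2{0.06}\Bigr)\int_\Delta u .$$
Summing over the branches,
$$\operatorname{var}\mathcal Mu\le\tfrac23\operatorname{var}u+D_1\int u,\tag{20}$$
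with $D_1$ absolute. Put $B_0=1+3D_1$.

**Covering.** We claim that there are absolute constants $n_0,c_1,\eta_0$ with the following property. Let $\eta\le\eta_0$, and let $u\ge0$ be supported in $H$ with $\operatorname{var}u\le B_0$ and $\int u\ge1/2$. Then, whatever the noise, one of the next $n_0$ images of $u$ is at least $c_1$ on $[-0.1,0.1]$.

Divide $H$ into equal intervals of a fixed length $\ell\le1/(10B_0)$. The lower Riemann sum of $u$ is at least $0.4$, so $u\ge1/3$ on one of them.

Call a branch *full* if $j\ge1$ and $q_j\ge|W|$. A full branch survives, and its image contains $[-0.1,0.1]$. If $q_j<|W|$, then $q_{j-1}<11\eta$. So the killed set and all non-full branches with $j\ge1$ lie in $\{v\le11\eta\}$. By the last inequality of (12), this set has length at most $\ell/10$ once $\eta_0$ is small.

Suppose the current density is at least $\beta$ on an interval $U$ with $|U|\ge\ell$, and translate $U$ by $\xi_0$. There are two cases.

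* The full branches contained in $U$ have total length at least $|U|/10$. Then the next density is at least $\beta e^{-D}\ell/10$ on $[-0.1,0.1]$.
* Otherwise, at least $0.8|U|$ lies in the two surviving branches which contain the endpoints of $U$. One of these pieces has length at least $0.4|U|$. Its image has length at least $1.2|U|$, and the next density there is at least $0.4\,\beta\ell e^{-D}$.

Since the images lie in $H$, the second case can occur only a bounded number of times in a row. The claim follows.

**Proof of (a).** With zero noise, $F$ is the first return map to $H$ and $\mathcal M$ is its FP operator. By (20), Helly's theorem and the mean ergodic theorem, the Cesàro averages of any density converge to an invariant density of variation at most $B_0$.

By the covering claim, every invariant density is positive on $[-0.1,0.1]$. Two distinct invariant densities would give two with disjoint supports, by normalizing the positive and negative parts of their difference. So there is a unique one, $\rho_F$. It is bounded and ergodic. Since the averages of every density converge to it, almost every point of $H$ enters $\{\rho_F>0\}$.

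The return time is at most $C(1+|\log v|)$, which is integrable because $\varphi$ is. Spreading $\rho_F$ along the excursions and normalizing gives an ergodic $f$-invariant density $\rho$, positive wherever $\rho_F$ is.

**Proof of (b).** Write $\tau=\tau_k$, $w=w_k$ and $r=e^{-\tau}$. The law of $\xi_0$ is a mixture of uniform laws on intervals $[-b,b]$, and $b\ge r$ with probability at least $1/(2\tau)$. With probability at least $1-e^{-1/2}>1/3$, this happens in one of the first $\lceil\tau\rceil$ steps.

Condition on the first such step, on its value of $b$, and on the earlier steps. If the chain is already dead there is nothing to prove. Otherwise $x$ has a uniform density, of variation at most $e^\tau$.

Let $u_n$ be the density of survivors $n$ steps later, given the remaining noise. Since $(2/3)^{3\tau}e^\tau\le1$, inequality (20) gives $\operatorname{var}u_n\le B_0$ for all $n\ge\lceil3\tau\rceil$.

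Lévy's inequality [26] states that, for independent symmetric summands, $\operatorname{Prob}(\max_i|X_i|>t)\le2\operatorname{Prob}(|\sum_iX_i|>t)$. At least $0.9\tau$ indices satisfy $3^{1-i}\ge r$. Hence
$$\operatorname{Prob}(|W|>r^2)\ge\tfrac12\bigl(1-e^{-0.45}\bigr)>\tfrac16 .$$
By (13), this event kills all points with $|x|\le w$. The noise of each step is independent of the current density. So whenever $u_n\ge c_1$ on $[-0.1,0.1]$, the next step kills an expected mass of at least $c_1w/3$.

After step $\lceil3\tau\rceil$, run $\lceil\tau\rceil$ further groups of $n_0+1$ steps, and let $\Theta$ be the total mass killed by the end. On the event $\Theta\le1/2$, the covering claim supplies in each group a step which starts from such a $u_n$. Therefore
$$\mathbb E\Theta\ge\frac{c_1w\tau}3\operatorname{Prob}(\Theta\le\tfrac12),\qquad \mathbb E\Theta\ge\frac12\operatorname{Prob}(\Theta>\tfrac12).$$
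Since $w\tau=2^{-k}$, it follows that $\mathbb E\Theta\ge c2^{-k}$. The total number of steps used is $O(\tau)$, which proves (b). $\square$

## References

1. E. Bollt, P. Góra, A. Ostruszka, K. Życzkowski, *Basis Markov partitions and transition matrices for stochastic systems*, arXiv:nlin/0605017 (2006).
2. S. Ulam, *Problems in Modern Mathematics*, Interscience, New York (1960).
3. A. Ostruszka, P. Pakoński, W. Słomczyński, K. Życzkowski, Phys. Rev. E **62**, 2018 (2000).
4. G. Keller, Monatsh. Math. **94**, 313 (1982).
5. V. Baladi, L.-S. Young, Commun. Math. Phys. **156**, 355 (1993).
6. M. Blank, G. Keller, Nonlinearity **10**, 81 (1997).
7. W. Cowieson, Nonlinearity **13**, 1745 (2000).
8. Yu. Kifer, *Random Perturbations of Dynamical Systems*, Birkhäuser (1988).
9. V. Baladi, M. Viana, Ann. Sci. École Norm. Sup. **29**, 483 (1996).
10. W. Shen, *On stochastic stability of non-uniformly expanding interval maps*, arXiv:1107.2537.
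11. J. F. Alves, V. Araújo, *Random perturbations of non-uniformly expanding maps*, arXiv:math/0011158.
12. H. Ji, *Stochastic stability of singular physical measures for unimodal maps*, arXiv:2612.48486.
13. T.-Y. Li, J. Approx. Theory **17**, 177 (1976).
14. E. Catsigeras, *Empiric stochastic stability of physical and pseudo-physical measures*, arXiv:1707.01472.
15. C. Bose, R. Murray, SIAM J. Optim. **18**, 691 (2007).
16. M. J. Pacifico, R. B. Liberalquino, I. Nisoli, *Stationary densities of random maps with additive BV noise: existence, regularity and certified Ulam approximation*, arXiv:2612.06793.
17. S. Brin, L. Page, Comput. Netw. ISDN Syst. **30**, 107 (1998).
18. D. L. Shepelyansky, O. V. Zhirov, *Google matrix, dynamical attractors and Ulam networks*, arXiv:0905.4162.
19. J. Gaitonde, E. Mossel, *On algorithmic robustness of corrupted Markov chains*, arXiv:2507.15176.
20. U. Krengel, *Ergodic Theorems*, de Gruyter (1985), Chapter 2.
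21. M. Benedicks, M. Misiurewicz, Publ. Math. IHÉS **69**, 203 (1989).
22. M. Thaler, Israel J. Math. **37**, 303 (1980).
23. S. Dharmadhikari, K. Joag-Dev, *Unimodality, Convexity, and Applications*, Academic Press (1988), Chapter 1.
24. A. Lasota, J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973).
25. M. Rychlik, Studia Math. **76**, 69 (1983).
26. M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer (1991), Chapter 2.
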